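\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{as}[theor]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[theor]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Rey}{\operatorname{Re}}
\newcommand{\Pe}{\operatorname{Pe}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ddt}{\tfrac{\mathrm d}{\mathrm dt}}
\newcommand{\step}[2]{\medskip\noindent\textit{Step #1.} #2\\}

\title[Hydrodynamic limit for rod suspensions]{A short proof of the hydrodynamic limit for the Doi--Saintillan--Shelley model}
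\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duerinckx, Ertzbischoff, Girodroux-Lavigne and H\"ofer proved that, at small Weissenberg number $\e$, the Doi--Saintillan--Shelley model for suspensions of rods is approximated up to $O(\e^2)$ by a second-order fluid. We give a short, self-contained proof. We measure the kinetic error in a negative Sobolev norm in the orientation variable, so that positivity of the particle density makes the stability estimate linear. The singular stress is controlled by a single moment equation, and only the first corrector is ever computed. The argument covers every weak solution, both for Stokes flow in 2D and 3D and for Navier--Stokes flow in 2D, under a weaker smallness condition.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{General overview}
The Doi model~\cite{DE} describes a dilute suspension of Brownian rods by coupling the fluid equations to a Fokker--Planck equation for the positions and orientations of the rods. Saintillan and Shelley~\cite{SS} extended it to swimming particles. When orientations relax quickly, one expects to be able to eliminate them and obtain a weakly non-Newtonian fluid. This was made rigorous by Duerinckx, Ertzbischoff, Girodroux-Lavigne and H\"ofer~\cite[Theorem~2.5]{DEGH}. Our purpose is to give a simpler proof of their theorem.

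\subsection{Informal statement of main results}
For $x\in\T^d$ and $n\in\Sp^{d-1}$, the kinetic model reads
\begin{equation}\label{eq:DSS}
\left\{\begin{array}{l}
\Rey(\partial_t+u_\e\cdot\nabla)u_\e-\Delta u_\e+\nabla p_\e=h+\Div\big(\tfrac1\e\sigma_1[f_\e]+\sigma_2[f_\e,\nabla u_\e]\big),\\[1mm]
\partial_tf_\e+\Div_x((u_\e+U_0n)f_\e)+\Div_n(\pi_n^\bot(\nabla u_\e)nf_\e)=\tfrac1\Pe\Delta_xf_\e+\tfrac1\e\Delta_nf_\e,\\[1mm]
\Div u_\e=0,
\end{array}\right.
\end{equation}
where $\pi_n^\bot=\Id-n\otimes n$ and
\[
\sigma_1[f]=\lambda\theta\int_{\Sp^{d-1}}\big(n\otimes n-\tfrac1d\Id\big)f\,\mathrm dn,\qquad
\sigma_2[f,A]=\lambda\int_{\Sp^{d-1}}(n\cdot An)\,n\otimes n\,f\,\mathrm dn.
\]
The parameters are $\Pe>0$, $\lambda\ge0$ and $\theta,U_0\in\R$. We consider either the \emph{Stokes case} $\Rey=0$, $d\in\{2,3\}$, in which $h$ and all velocities have zero mean, or the \emph{Navier--Stokes case} $\Rey>0$, $d=2$. The macroscopic model is the second-order fluid
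\begin{equation}\label{eq:fluid}
\left\{\begin{array}{l}
\Rey(\partial_t+\bar u\cdot\nabla)\bar u-\Div\bar\sigma+\nabla\bar p=h+O(\e^2),\qquad\Div\bar u=0,\\[1mm]
(\partial_t+\bar u\cdot\nabla)\bar\rho-(\tfrac1\Pe+\e\mu_0)\Delta\bar\rho=O(\e^2),\\[1mm]
\bar\sigma=(1+\eta_1\bar\rho)A_1(\bar u)+\e\gamma_1A_2'(\bar\rho,\bar u)+\e\gamma_2\bar\rho A_1(\bar u)^2,
\end{array}\right.
\end{equation}
where $A_1(u)=\nabla u+(\nabla u)^T$,
\[
A_2'(\rho,u)=\big(\partial_t+u\cdot\nabla-\tfrac1\Pe\Delta\big)(\rho A_1(u))+\rho\big((\nabla u)^TA_1(u)+A_1(u)\nabla u\big),
\]
and, with $\omega_d=|\Sp^{d-1}|$,
\begin{equation}\label{eq:coef}
\mu_0=\tfrac{U_0^2}{d(d-1)},\quad
\eta_1=\tfrac{\lambda\omega_d(\theta+2)}{2d(d+2)},\quad
\gamma_1=-\tfrac{\lambda\omega_d\theta}{4d^2(d+2)},\quad
\gamma_2=\tfrac{\lambda\omega_d}{2d^2(d+4)}\big(\theta+\tfrac{2d}{d+2}\big).
\end{equation}

\begin{theor}[Informal statement]
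If $\lambda|\theta|$ is small and the data are well prepared, then the velocity and the spatial density of any weak solution of~\eqref{eq:DSS} stay within $O(\e^2)$ of a solution of~\eqref{eq:fluid}, in energy norms and on every bounded time interval.
\end{theor}

\begin{rem}
The precise statement is Theorem~\ref{th:main}. Our proof differs from that of~\cite{DEGH} in three ways.
\begin{enumerate}[(a)]
\item \emph{The stability estimate is linear.} In~\cite{DEGH}, the kinetic error is measured in $L^2_{x,n}$. This produces cubic terms, which require interpolation inequalities and nonlinear Gr\"onwall arguments, carried out separately for Stokes and Navier--Stokes flows. We work in $L^2_xH^{-2}_n$ instead. As $f_\e\ge0$, its $H^{-2}_n$ norm is bounded by the spatial density, so $f_\e$ acts as a bounded coefficient and no cubic term appears. The price is a short De Giorgi lemma for the spatial density, which also justifies the energy identities for weak solutions.
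\item \emph{Only one moment needs extra accuracy.} The factor $\frac1\e$ in the fluid equation acts only on $\sigma_1[f_\e]$, which satisfies a damped matrix equation.
\item \emph{Only one corrector is computed.} We lift the macroscopic solution to an approximate kinetic solution by applying the same operator twice. No formula for the second corrector is needed, and no third corrector appears.\qedhere
\end{enumerate}
\end{rem}

\subsection{Previous results}
\begin{enumerate}[$\bullet$]
\item \emph{Small-$\e$ expansions.} For passive rods, the coefficients~\eqref{eq:coef} go back to formal work of Hinch and Leal~\cite{HL} and Brenner~\cite{Br}. A Hilbert expansion was justified for the related Doi--Onsager model in~\cite{WZZ}. For~\eqref{eq:DSS}, the only earlier proof that we know is that of~\cite{DEGH}. That paper also constructs weak solutions and carries the error estimate one order further; we do not revisit these two points.
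\item \emph{Ideas taken from \cite{DEGH}.} The statement and the notion of hierarchical solution come from there, as does the use of the sign of $\sigma_2$. Computing the stress of a corrector by moving $\Delta_n$ onto $n\otimes n$ appears in the formal calculations of~\cite[Appendix~C]{DEGH}.
\item \emph{Other borrowed tools.} Constantin~\cite{Co} and Constantin, Fefferman, Titi and Zarnescu~\cite{CFTZ} combined a negative Sobolev norm in orientation with a bound on the spatial density to prove regularity for such systems. We apply their idea to the singular limit. Our lifting is of Chapman--Enskog type~\cite{CC}, and the second-moment equation is classical~\cite{DE}. De Giorgi's iteration is used in its standard parabolic form~\cite{LSU}; see~\cite{AGS} for an application to active particles.
\end{enumerate}

\subsection{Structure of the article}
Section~\ref{sec:results} states the theorem and Section~\ref{sec:proof} proves it. Appendix~\ref{app:hier} establishes the smoothness of the macroscopic solution, so that no result of~\cite{DEGH} is used. Appendix~\ref{app:sharp} is a complement, not needed for Theorem~\ref{th:main}, in which the smallness condition is removed.

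\subsection*{Notations}
\begin{enumerate}[$\bullet$]
\item We write $\langle\psi\rangle$ for the average over $\Sp^{d-1}$ and $P^\bot\psi=\psi-\langle\psi\rangle$. The inverse $\Delta_n^{-1}$ acts on functions with zero average. We set $(\nabla u)_{ij}=\partial_ju_i$, matrices carry the Frobenius norm, and $\|\cdot\|$ is the norm of $L^2(\T^d)$.
\item We abbreviate $\kappa=1/\Pe$, $\ell=\lambda\omega_d$, $c_d=\frac1{2d(d+2)}$, and
\[
\Dc_v=\partial_t+v\cdot\nabla_x-\kappa\Delta_x,\qquad
\Lc_v\psi=\Dc_v\psi+U_0n\cdot\nabla_x\psi+\Div_n(\pi_n^\bot(\nabla v)n\psi).
\]
The kinetic equation in~\eqref{eq:DSS} is thus $\Lc_{u_\e}f_\e=\frac1\e\Delta_nf_\e$.
\item A time $T<\infty$ is fixed. Constants $C$ never depend on $\e$. They may depend on $\Rey$, $\Pe$, and upper bounds on $T$, $\lambda$, $|U_0|$, the constant $C_0$ of Assumption~\ref{as:wp}, and finitely many norms of the data $h,\rho^\circ,u^\circ$.
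\end{enumerate}

\section{Main results}\label{sec:results}
Let $h\in C^\infty(\R^+\times\T^d)^d$, and let $\rho^\circ\in H^s(\T^d)$ be nonnegative with $\omega_d\int\rho^\circ=1$. If $\Rey>0$, let $u^\circ\in H^s(\T^d)^d$ be divergence-free; initial conditions on velocities are imposed only in that case. The integer $s$ is larger than some universal constant. We set $M=\|\rho^\circ\|_{L^\infty}$, so that $\omega_dM\ge1$.

\subsection{Weak solutions}
A weak solution is a distributional solution of~\eqref{eq:DSS} with initial data $(u^\circ,f_\e^\circ)$ such that, locally in time,
\[
0\le f_\e\in L^\infty_tL^2_{x,n}\cap L^2_tH^1_{x,n},\qquad
u_\e\in\begin{cases}L^\infty_tH^1_x&\text{if }\Rey=0,\\ L^\infty_tL^2_x\cap L^2_tH^1_x&\text{if }\Rey>0.\end{cases}
\]
This is the class of~\cite[Proposition~2.1]{DEGH}. No energy inequality is assumed. We write $\rho_\e=\langle f_\e\rangle$.

\subsection{Hierarchical solutions}
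The hierarchical solution of~\eqref{eq:fluid} is $(\bar u_\e,\bar\rho_\e)=(u_0+\e u_1,\rho_0+\e\rho_1)$, where $u_0,u_1$ are divergence-free and, with $\nu=1+\eta_1\rho_0$,
\begin{equation}\label{eq:h0}
\left\{\begin{array}{l}
\Rey(\partial_t+u_0\cdot\nabla)u_0-\Div(\nu A_1(u_0))+\nabla p_0=h,\\[1mm]
\Dc_{u_0}\rho_0=0,\qquad(u_0,\rho_0)|_{t=0}=(u^\circ,\rho^\circ),
\end{array}\right.
\end{equation}
\begin{equation}\label{eq:h1}
\left\{\begin{array}{l}
\Rey\big((\partial_t+u_0\cdot\nabla)u_1+u_1\cdot\nabla u_0\big)-\Div(\nu A_1(u_1))+\nabla p_1\\[1mm]
\hspace{2cm}=\Div\big(\eta_1\rho_1A_1(u_0)+\gamma_1A_2'(\rho_0,u_0)+\gamma_2\rho_0A_1(u_0)^2\big),\\[1mm]
\Dc_{u_0}\rho_1+u_1\cdot\nabla\rho_0=\mu_0\Delta\rho_0,\qquad(u_1,\rho_1)|_{t=0}=0.
\end{array}\right.
\end{equation}
(The factor $\rho_0$ after $\gamma_2$, which~\eqref{eq:fluid} dictates, is missing by misprint in~\cite[Proposition~2.4]{DEGH}.) The following is proved in Appendix~\ref{app:hier}.

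\begin{prop}[Smoothness of hierarchical solutions]\label{prop:hier}
Assume that $\nu_*:=\min(1,1+\eta_1M)>0$. Then~\eqref{eq:h0}--\eqref{eq:h1} has a unique global solution. It satisfies $0\le\rho_0\le M$, and $u_0,\rho_0,u_1,\rho_1$ are bounded in $W^{5,\infty}((0,T)\times\T^d)$ by a constant that may also depend on $\theta$ and $\nu_*$.
\end{prop}

Inserting $(\bar u_\e,\bar\rho_\e)$ into~\eqref{eq:fluid} gives polynomials in $\e$ whose first two coefficients are~\eqref{eq:h0} and~\eqref{eq:h1}. Hence~\eqref{eq:fluid} holds with remainders that are $O(\e^2)$ in $L^\infty$.

\subsection{Hydrodynamic limit}
We use the well-preparedness condition of~\cite[Assumption~2.2]{DEGH}. It involves the Hilbert correctors
\begin{equation}\label{eq:g12}
g_1=\Delta_n^{-1}P^\bot\Lc_{u_0}\rho_0,\qquad
g_2=\Delta_n^{-1}\Big(P^\bot\Lc_{u_0}(\rho_1+g_1)+\Div_n(\pi_n^\bot(\nabla u_1)n\rho_0)\Big).
\end{equation}

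\begin{as}[Well-preparedness]\label{as:wp}
We have $\langle f_\e^\circ\rangle=\rho^\circ$ and
\[\|f_\e^\circ-\rho^\circ-(\e g_1+\e^2g_2)|_{t=0}\|_{L^2_{x,n}}\le C_0\e^{5/2}.\]
\end{as}

\begin{theor}[Small-$\e$ expansion]\label{th:main}
Consider the Stokes case or the Navier--Stokes case, and assume that
\begin{equation}\label{eq:small}
\lambda|\theta|\,\omega_d\|\rho^\circ\|_{L^\infty}\le1.
\end{equation}
Let $0<\e\le1$, and let $(u_\e,f_\e)$ be any weak solution of~\eqref{eq:DSS} satisfying Assumption~\ref{as:wp}. Then, for every $T<\infty$,
\begin{align*}
\sqrt{\Rey}\,\|u_\e-\bar u_\e\|_{L^\infty_TL^2_x}+\|\nabla(u_\e-\bar u_\e)\|_{L^2_TL^2_x}&\le C\e^2,\\
\|\rho_\e-\bar\rho_\e\|_{L^\infty_TL^2_x}+\|\nabla(\rho_\e-\bar\rho_\e)\|_{L^2_TL^2_x}&\le C\e^2.
\end{align*}
\end{theor}

\begin{rem}\label{rem:small}
Condition~\eqref{eq:small} gives $\lambda|\theta|\le1$ and $\nu_*\ge\frac{15}{16}$, so Proposition~\ref{prop:hier} applies with constants of the stated kind. The hypothesis of~\cite{DEGH} is that $\lambda\theta(1+\Pe)M$ is below a universal constant. Their proof uses the square of this quantity, so $\theta$ stands for $|\theta|$, and their hypothesis then implies~\eqref{eq:small}. Appendix~\ref{app:sharp} shows that $\nu_*>0$ is in fact enough. This includes every $\theta\ge-2$, the range of~\cite[Proposition~2.4]{DEGH}, and thus also covers the hypothesis read without absolute value.
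\end{rem}

\section{Proof of the main result}\label{sec:proof}
We drop the index $\e$ from $u_\e,f_\e,\rho_\e$ and write $(v,\varrho)=(\bar u_\e,\bar\rho_\e)$. The proof consists of three propositions. The first one lifts $(v,\varrho)$ to an approximate kinetic solution.

\begin{prop}[Consistency]\label{prop:cons}
Define
\[
G_1=\Delta_n^{-1}P^\bot\Lc_v\varrho,\qquad G_2=\Delta_n^{-1}P^\bot\Lc_vG_1,\qquad\bar f=\varrho+\e G_1+\e^2G_2.
\]
Then $G_1,G_2$ are bounded in $W^{1,\infty}$, and
\begin{gather}
\Lc_v\bar f-\tfrac1\e\Delta_n\bar f=\e^2R,\label{eq:cons1}\\
\Rey(\partial_t+v\cdot\nabla)v-\Delta v+\nabla\tilde p=h+\Div\big(\tfrac1\e\sigma_1[\bar f]+\sigma_2[\bar f,\nabla v]\big)+\e^2R',\label{eq:cons2}
\end{gather}
with $|R|+|R'|\le C$. Moreover, $\|f_\e^\circ-\bar f|_{t=0}\|_{L^2_{x,n}}\le C\e^{5/2}$.
\end{prop}

The second one bounds the spatial density. It requires no smallness.

\begin{prop}[Density bound]\label{prop:dens}
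There is $\delta\ge1/C$ such that, for all $K\ge M$ and $t\le T$,
\begin{equation}\label{eq:DG}
\|(\rho-K)_+\|_{L^2_tL^2_x}\le\delta K\qquad\Longrightarrow\qquad\rho\le2K\ \text{ on }(0,t)\times\T^d.
\end{equation}
In addition, $\|\rho\|_{L^\infty_TL^\infty_x}+\|\nabla\rho\|_{L^2_TL^2_x}\le C$.
\end{prop}

The third one is the linear stability estimate. It concerns the errors $w=u-v$ and $F=f-\bar f$, the latter being measured by
\[
|\psi|_*^2=\langle\psi\,(1-\Delta_n)^{-2}\psi\rangle,\qquad\|\psi\|_*^2=\int_{\T^d}|\psi|_*^2.
\]

\begin{prop}[Stability]\label{prop:stab}
Assume~\eqref{eq:small}. There is $\e_0\ge1/C$ such that, if $\e\le\e_0$, $t\le T$, and $\rho\le2M$ on $(0,t)\times\T^d$, then
\begin{equation}\label{eq:stab}
\sup_{[0,t]}\big(\Rey\|w\|^2+\|F\|_*^2\big)+\int_0^t\big(\|\nabla w\|^2+\|\nabla_xF\|_*^2\big)\le C\e^4.
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{th:main}]
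Since $\rho-\varrho=\langle F\rangle$ and $|\langle\psi\rangle|\le|\psi|_*$, it suffices to prove~\eqref{eq:stab} for $t=T$. Let $t_*$ be the largest $t\le T$ such that $\|(\rho-M)_+\|_{L^2_tL^2_x}\le\delta M$. By~\eqref{eq:DG}, we have $\rho\le2M$ up to time $t_*$, so~\eqref{eq:stab} holds with $t=t_*$ if $\e\le\e_0$. As $\rho_0\le M$, we have $(\rho-M)_+\le|\rho-\varrho|+\e|\rho_1|$, hence
\[\|(\rho-M)_+\|_{L^2_{t_*}L^2_x}\le C\e.\]
After decreasing $\e_0$, this is strictly less than $\delta M$, which forces $t_*=T$.

For $\e_0<\e\le1$, it is enough to bound the norms in the theorem by $C$. For $\rho$, this is Proposition~\ref{prop:dens}. That proposition also gives $|\sigma_1[f]|\le C$ and $\sigma_2[f,\nabla u]\in L^2_{t,x}$. We can therefore test the fluid equation with $u$, and the bound on $u$ follows from $\sigma_2[f,\nabla u]:\nabla u\ge0$.
\end{proof}

\subsection{Computational tools for spherical calculus}
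The entries of $n$ and of $n\otimes n-\frac1d\Id$ are eigenfunctions of $-\Delta_n$, with eigenvalues $d-1$ and $2d$. If $\tr A=0$, then $\Div_n(\pi_n^\bot An)=-d\,n\cdot An$. For symmetric $A$, the standard moments of the sphere give
\begin{equation}\label{eq:mom}
\begin{aligned}
\langle(n\cdot An)\,n\otimes n\rangle&=2c_d\big(2A+\tr(A)\Id\big),\\
\langle(n\cdot An)^2\,n\otimes n\rangle&=\tfrac{4c_d}{d+4}\big(4A^2+\tr(A^2)\Id\big)\qquad\text{if }\tr A=0.
\end{aligned}
\end{equation}
For a function $\psi$ and any matrix $A$, set
\begin{gather*}
Q[\psi]=\big\langle(n\otimes n-\tfrac1d\Id)\psi\big\rangle,\qquad H[\psi,A]=\langle(n\cdot An)\,n\otimes n\,\psi\rangle,\\
\begin{aligned}
B[\psi,A]&=\big\langle\big((\pi_n^\bot An)\otimes n+n\otimes(\pi_n^\bot An)\big)\psi\big\rangle\\
&=A\langle n\otimes n\,\psi\rangle+\langle n\otimes n\,\psi\rangle A^T-2H[\psi,A].
\end{aligned}
\end{gather*}
Thus $\sigma_1=\ell\theta Q$ and $\sigma_2=\ell H$. Integration by parts yields
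\begin{equation}\label{eq:Q}
Q[\Delta_n\psi]=-2d\,Q[\psi],\qquad Q[\Div_n(\pi_n^\bot An\psi)]=-B[\psi,A].
\end{equation}
Since $\pi_n^\bot An$ is orthogonal to $n$,
\begin{equation}\label{eq:B}
|B[\psi,A]|\le\sqrt2\,|A|\langle\psi\rangle\qquad\text{for }\psi\ge0.
\end{equation}
Finally, $H^2(\Sp^{d-1})$ embeds in $L^\infty$ and is stable under multiplication by any smooth function $a(n)$. By duality,
\begin{equation}\label{eq:star}
|\psi|_*\le C\langle|\psi|\rangle,\qquad|\langle a\psi\rangle|\le|a\psi|_*\le C_a|\psi|_*.
\end{equation}

\subsection{Proof of Proposition~\ref{prop:cons}}
The functions $G_1$, $G_2$ and $\Lc_vG_2$ are polynomials in $n$. Their coefficients are polynomials in the derivatives of $(v,\varrho)$ of order at most $1$, $3$ and $5$, respectively. All the required bounds thus follow from Proposition~\ref{prop:hier}. With $A=A_1(v)$, we have
\[
G_1=-\tfrac{U_0}{d-1}\,n\cdot\nabla\varrho+\tfrac14\varrho\,n\cdot An.
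\]

\step1{Kinetic equation and initial data.}
We have $\langle\Lc_v\varrho\rangle=\Dc_v\varrho$ and $\langle\Lc_vG_1\rangle=U_0\langle n\cdot\nabla_xG_1\rangle=-\mu_0\Delta\varrho$. By the definition of $G_1$ and $G_2$,
\[
\Lc_v\bar f-\tfrac1\e\Delta_n\bar f=\big(\Dc_v\varrho-\e\mu_0\Delta\varrho\big)+\e^2\Lc_vG_2,
\]
and~\eqref{eq:cons1} follows from~\eqref{eq:fluid}. Next, expanding $v=u_0+\e u_1$ and $\varrho=\rho_0+\e\rho_1$ in the definition of $G_1,G_2$, and comparing with~\eqref{eq:g12}, we get
\begin{equation}\label{eq:Gg}
G_1+\e G_2=g_1+\e g_2+O(\e^2)
\end{equation}
uniformly. The bound at $t=0$ then follows from Assumption~\ref{as:wp}.

\step2{Stress.}
We write $\equiv$ for equality up to a matrix field whose divergence is a gradient, such as a scalar field times $\Id$, or a Hessian. By parity and~\eqref{eq:mom},
\begin{gather*}
Q[G_1]=\langle n\otimes n\,G_1\rangle=c_d\varrho A,\qquad H[\varrho,\nabla v]=2c_d\varrho A,\\
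H[G_1,\nabla v]\equiv\tfrac{2c_d}{d+4}\varrho A^2,\qquad Q[n\cdot\nabla_xG_1]\equiv-\tfrac{4c_dU_0}{d-1}\nabla^2\varrho\equiv0.
\end{gather*}
We now use~\eqref{eq:Q} and the identity $(\nabla v)A+A(\nabla v)^T=2A^2-(\nabla v)^TA-A\nabla v$ to get
\begin{align*}
-2d\,Q[G_2]=Q[\Lc_vG_1]&\equiv c_d\Big(\Dc_v(\varrho A)-\varrho\big((\nabla v)A+A(\nabla v)^T\big)+\tfrac4{d+4}\varrho A^2\Big)\\
&=c_d\Big(A_2'(\varrho,v)-\tfrac{2(d+2)}{d+4}\varrho A^2\Big).
\end{align*}
Since $Q[\varrho]=0$, it follows that
\begin{multline*}
\tfrac1\e\sigma_1[\bar f]+\sigma_2[\bar f,\nabla v]
\equiv\ell c_d(\theta+2)\varrho A-\e\tfrac{\ell c_d\theta}{2d}A_2'(\varrho,v)\\
+\e\tfrac{\ell c_d}{d+4}\Big(\tfrac{(d+2)\theta}d+2\Big)\varrho A^2+\e^2\sigma_2[G_2,\nabla v].
\end{multline*}
The first three coefficients are $\eta_1$, $\e\gamma_1$ and $\e\gamma_2$ from~\eqref{eq:coef}, so~\eqref{eq:cons2} follows from~\eqref{eq:fluid}.\qed

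\medskip
Together with~\eqref{eq:Gg}, these identities also show that eliminating $g_1,g_2$ from the Hilbert hierarchy of~\cite{DEGH} gives~\eqref{eq:h0}--\eqref{eq:h1}. The correctors~\eqref{eq:g12} are therefore the ones used there.

\subsection{Proof of Proposition~\ref{prop:dens}}
Averaging the kinetic equation and using $f\ge0$, we find
\[
\Dc_u\rho=-U_0\Div j,\qquad j=\langle nf\rangle,\qquad|j|\le\rho.
\]
We have $u\rho\in L^2_{t,x}$: use $L^\infty_tL^6_x\times L^2_tL^6_x$ in the Stokes case and $L^4_{t,x}\times L^4_{t,x}$ in the Navier--Stokes case. Hence $\partial_t\rho\in L^2_tH^{-1}_x$, and we may test with $z=(\rho-k)_+$ for $k\ge0$. The transport term vanishes because $\Div u=0$, and we obtain
\begin{equation}\label{eq:level}
\ddt\|z\|^2+\kappa\|\nabla z\|^2\le\kappa^{-1}U_0^2\int_{\{\rho>k\}}\rho^2.
\end{equation}
For $k=0$, Gr\"onwall's inequality bounds $\rho$ in $L^\infty_TL^2_x\cap L^2_TH^1_x$. The $L^\infty$ bound will then follow from~\eqref{eq:DG} by taking $K$ large.

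To prove~\eqref{eq:DG}, we divide $\rho$ and $j$ by $K$, which reduces us to $K=1$ and $\rho^\circ\le1$. Set
\[
k_m=2-2^{-m},\qquad z_m=(\rho-k_m)_+,\qquad y_m=\int_0^t\|z_m\|^2.
\]
On the space-time set $\Omega_m=\{\rho>k_{m+1}\}$, we have $1\le2^{m+1}z_m$ and $\rho\le5\cdot2^mz_m$. Thus $|\Omega_m|$ and $\iint_{\Omega_m}\rho^2$ are at most $25\cdot4^my_m$. By H\"older's inequality, the embedding $L^\infty_tL^2_x\cap L^2_tH^1_x\subset L^{10/3}_{t,x}$ for $d\le3$, and~\eqref{eq:level}, we get
\[
y_{m+1}\le|\Omega_m|^{2/5}\|z_{m+1}\|_{L^{10/3}_{t,x}}^2\le C_1(4^my_m)^{7/5}.
\]
Choose $\delta$ with $2^7C_1\delta^{4/5}=1$. If $y_0\le\delta^2$, then $y_m\le2^{-7m}\delta^2$ by induction, and therefore $\rho\le2$.\qed

\subsection{Proof of Proposition~\ref{prop:stab}}
We write $X=\|\nabla w\|$. In both cases we have $\|w\|\le C(\sqrt{\Rey}\,\|w\|+X)$, by Poincar\'e's inequality if $\Rey=0$.

\step1{Error equations.}
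Let $S=\frac1\e\sigma_1[F]$ and $J=\pi_n^\bot(\nabla w)nf+\pi_n^\bot(\nabla v)nF$. Subtracting~\eqref{eq:cons1}--\eqref{eq:cons2} from~\eqref{eq:DSS} gives
\begin{gather}
\Dc_uF-\tfrac1\e\Delta_nF=-\Div_nJ-U_0n\cdot\nabla_xF-w\cdot\nabla_x\bar f-\e^2R,\label{eq:F}\\
\begin{aligned}
&\Rey(\partial_tw+u\cdot\nabla w+w\cdot\nabla v)-\Delta w+\nabla P\\
&\hspace{2cm}=\Div\big(S+\sigma_2[f,\nabla w]+\sigma_2[F,\nabla v]\big)-\e^2R'.
\end{aligned}\label{eq:w}
\end{gather}
The point is to leave the true density $f$ next to $\nabla w$, without expanding it. Indeed, \eqref{eq:star} and Proposition~\ref{prop:dens} give the pointwise bounds
\begin{equation}\label{eq:J}
|f|_*+|F|_*\le C,\qquad|J|_*\le C(|\nabla w|+|F|_*).
\end{equation}
Applying $\ell\theta Q$ to~\eqref{eq:F}, and using~\eqref{eq:Q}, \eqref{eq:star} and $\nabla_xQ[\bar f]=O(\e)$, we also find
\begin{equation}\label{eq:S}
\e\Dc_uS+2d\,S=\ell\theta B[f,\nabla w]+Z,\qquad|Z|\le C\big(|F|_*+|\nabla_xF|_*+\e|w|+\e^2\big).
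\end{equation}

The energy identities below are justified by the Lions--Magenes lemma~\cite[Chapter~III, Lemma~1.2]{Te}: given Hilbert spaces $V\subset\mathcal H\subset V'$, if $\psi\in L^2_tV$ and $\partial_t\psi\in L^2_tV'$, then $\psi\in C_t\mathcal H$ and $\ddt\|\psi\|_{\mathcal H}^2=2(\partial_t\psi,\psi)$. For $F$, we take
\[
\mathcal H=L^2_xH^{-2}_n,\qquad V=H^1_xH^{-2}_n\cap L^2_xH^{-1}_n,\qquad V'=H^{-1}_xH^{-2}_n+L^2_xH^{-3}_n,
\]
noting that $uF$ and $J$ belong to $L^2_t\mathcal H$ by~\eqref{eq:J}. For $S$, and for $w$ when $\Rey>0$, we take $V=H^1_x$, with divergence-free fields in the case of $w$. This is allowed because $uS$, $B[f,\nabla w]$, $\sigma_2[f,\nabla w]$ and $\Rey\,u\otimes w$ belong to $L^2_{t,x}$. In each identity, transport by $u$ gives no contribution.

\step2{Kinetic error.}
Test~\eqref{eq:F} with $\phi=(1-\Delta_n)^{-2}F$. Expanding in spherical harmonics, we see that $-\langle\phi\Delta_nF\rangle\ge c\|\nabla_n\phi\|_{H^2_n}^2$ for some $c>0$. Therefore
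\[
\tfrac1\e\langle\phi\Delta_nF\rangle+\langle\nabla_n\phi\cdot J\rangle\le C\e|J|_*^2.
\]
For the other terms we use $|\langle\phi\psi\rangle|\le|F|_*|\psi|_*$ and~\eqref{eq:star}. By~\eqref{eq:J} and Young's inequality, this yields
\begin{equation}\label{eq:estF}
\ddt\|F\|_*^2+\kappa\|\nabla_xF\|_*^2\le C\big(\|F\|_*^2+\|w\|\|F\|_*+\e X^2+\e^4\big).
\end{equation}

\step3{Velocity and stress.}
We gather the lower-order terms in
\[
\Lambda^2=\Rey\|w\|^2+\|F\|_*^2+\|\nabla_xF\|_*^2+\e^2X^2+\e^4,
\]
so that $\|Z\|\le C\Lambda$. Testing~\eqref{eq:w} with $w$ gives
\begin{equation}\label{eq:estw}
\tfrac{\Rey}2\ddt\|w\|^2+X^2+\int_{\T^d}\big(\sigma_2[f,\nabla w]+S\big):\nabla w\le C\Lambda(X+\Lambda),
\end{equation}
where $\sigma_2[f,\nabla w]:\nabla w=\ell\langle(n\cdot(\nabla w)n)^2f\rangle\ge0$. Next, \eqref{eq:B}, \eqref{eq:small} and $\rho\le2M$ give
\[
\tfrac1{2d}|\ell\theta B[f,\nabla w]|\le\tfrac{\sqrt2}d|\nabla w|\le\tfrac34|\nabla w|.
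\]
Testing~\eqref{eq:S} with $\frac1{2d}S$, we deduce
\[
\tfrac\e{4d}\ddt\|S\|^2+\|S\|^2\le\tfrac34X\|S\|+C\Lambda\|S\|.
\]
We add this to~\eqref{eq:estw}. The cross terms total at most $\frac74X\|S\|\le\frac78(X^2+\|S\|^2)$, so Young's inequality gives
\begin{equation}\label{eq:estwS}
\ddt\Big(\Rey\|w\|^2+\tfrac\e{2d}\|S\|^2\Big)+\tfrac18X^2\le C_2\Lambda^2.
\end{equation}

\step4{Conclusion.}
Let $a=(C_2+1)/\kappa$ and $E=\Rey\|w\|^2+\frac\e{2d}\|S\|^2+a\|F\|_*^2$. Adding $a$ times~\eqref{eq:estF} to~\eqref{eq:estwS}, we get
\[
\ddt E+\tfrac18X^2+\|\nabla_xF\|_*^2\le C(E+\e^4)+CX\|F\|_*+C\e X^2.
\]
By Young's inequality, and for $\e\le\e_0$, the last two terms are at most $\frac1{16}X^2+CE$. Finally, Proposition~\ref{prop:cons} gives $E(0)\le C\e^{-1}\|F(0)\|_*^2\le C\e^4$. Gr\"onwall's inequality yields~\eqref{eq:stab}.\qed

\appendix
\section{Smoothness of hierarchical solutions}\label{app:hier}
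We prove Proposition~\ref{prop:hier}. In Steps~1--3, we write $(u,\rho)$ for $(u_0,\rho_0)$. To construct a solution, we project the fluid equation in~\eqref{eq:h0} on finitely many Fourier modes and leave the equation for $\rho$ unchanged. The maximum principle gives $0\le\rho\le M$, hence $\nu\ge\nu_*$, and the truncated system is solved by the usual contraction argument. As the projection commutes with derivatives, the bounds of Steps~1--2 are uniform in the truncation, and the Aubin--Lions lemma allows us to pass to the limit.

\step1{Bound on $u$ in $L^\infty_TH^1_x$.}
If $\Rey=0$, this is the energy estimate. If $\Rey>0$ and $d=2$, the energy estimate bounds $u$ in $L^\infty_TL^2_x\cap L^2_TH^1_x$. Test the equation for $\rho$ with $-\Delta\rho$, and use the Gagliardo--Nirenberg inequality $\|\nabla\rho\|_{L^4}^2\le CM\|\Delta\rho\|$, to get
\[
\tfrac12\ddt\|\nabla\rho\|^2+\kappa\|\Delta\rho\|^2\le\|\nabla u\|\|\nabla\rho\|_{L^4}^2\le C\|\nabla u\|\|\Delta\rho\|.
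\]
This bounds $\Delta\rho$ in $L^2_{t,x}$, hence $\nabla\rho$ in $L^4_{t,x}$. Now test the fluid equation with $-\Delta u$. Since $\int_{\T^2}(u\cdot\nabla u)\cdot\Delta u=0$, Ladyzhenskaya's inequality gives
\[
\tfrac{\Rey}2\ddt\|\nabla u\|^2+\nu_*\|\Delta u\|^2\le C\|\Delta u\|+C\|\nabla\rho\|_{L^4}\|\nabla u\|^{1/2}\|\Delta u\|^{3/2}.
\]
Thus $\ddt\|\nabla u\|^2\le C+C\|\nabla\rho\|_{L^4}^4\|\nabla u\|^2$, and Gr\"onwall's inequality applies.

\step2{Space regularity.}
For $d\le3$, $k\ge1$ and $|\alpha|\le k+1$, the Leibniz rule and the embeddings $H^{3/4}\subset L^4$ and $H^{7/4}\subset L^\infty$ give
\[
\|ab\|_{H^k}\le C\|a\|_{H^k}\|b\|_{H^{k+3/4}},\qquad
\|\partial^\alpha(ab)-a\partial^\alpha b\|\le C\|a\|_{H^{k+1}}\|b\|_{H^{k+3/4}}.
\]
Suppose that $u$ is bounded in $L^\infty_TH^k_x$, with $1\le k<s$. The first inequality, applied to $u\cdot\nabla\rho$, yields
\[
\ddt\|\rho\|_{H^{k+1}}^2+\kappa\|\nabla\rho\|_{H^{k+1}}^2\le C\|\nabla\rho\|_{H^{k+3/4}}^2.
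\]
By the interpolation inequality $\|\nabla\psi\|_{H^{k+3/4}}\le\eta\|\nabla\psi\|_{H^{k+1}}+C_\eta\|\psi\|$, valid for all $\eta>0$, we deduce that $\rho$ is bounded in $L^\infty_TH^{k+1}_x$. We then apply the first inequality to $u\cdot\nabla u$ and the second to $\nu A_1(u)$, and find
\[
\Rey\ddt\|u\|_{H^{k+1}}^2+\nu_*\|\nabla u\|_{H^{k+1}}^2\le C+C\|\nabla u\|_{H^{k+3/4}}^2.
\]
The same interpolation bounds $u$ in $L^\infty_TH^{k+1}_x$, whether or not $\Rey$ vanishes. By induction, $(u,\rho)$ is bounded in $L^\infty_TH^s_x$.

\step3{Time regularity.}
The equation for $\rho$ expresses a time derivative through two space derivatives. So does the Leray projection of the fluid equation if $\Rey>0$. If $\Rey=0$, then $\partial_t^mu$ solves a Stokes system with viscosity $\nu$, whose source involves only $h$, the $\partial_t^i\rho$ with $i\le m$, and the $\partial_t^iu$ with $i<m$. The elliptic estimate of Step~2 applies to this system. By induction on $m$, any prescribed number of space-time derivatives is bounded once $s$ is large enough.

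\step4{First-order terms and uniqueness.}
System~\eqref{eq:h1} is linear, with coefficients and sources as smooth as we wish. Its $H^k$ energy estimates read
\begin{align*}
\Rey\ddt\|u_1\|_{H^k}^2+\nu_*\|\nabla u_1\|_{H^k}^2&\le C\big(1+\Rey\|u_1\|_{H^k}^2+\|\rho_1\|_{H^k}^2+\|\nabla u_1\|_{H^{k-1}}^2\big),\\
\ddt\|\rho_1\|_{H^k}^2&\le C\big(1+\|\rho_1\|_{H^k}^2+\|u_1\|_{H^k}\|\rho_1\|_{H^k}\big).
\end{align*}
The term $\|\nabla u_1\|_{H^{k-1}}$ comes from commutators and is absent for $k=0$. Induction on $k$ and Gr\"onwall's inequality, with Poincar\'e's inequality if $\Rey=0$, bound $(u_1,\rho_1)$ in $L^\infty_TH^k_x$. Existence follows by Galerkin approximation, and time derivatives are handled as in Step~3.

The same estimates, with $k=0$ and without the constant terms, hold for the difference of two solutions of~\eqref{eq:h1}. They also hold for the difference between our smooth solution of~\eqref{eq:h0} and any finite-energy solution, as the latter obeys the maximum principle too. This proves uniqueness.\qed

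\section{Removing the smallness condition}\label{app:sharp}
\begin{prop}
Theorem~\ref{th:main} remains true if~\eqref{eq:small} is replaced by $\nu_*>0$, with constants that also depend on an upper bound on $|\theta|$ and $1/\nu_*$.
\end{prop}

\begin{proof}
Smallness was used only to derive~\eqref{eq:estwS}. We prove a weighted version of that estimate, for small $\e$, on any interval $[0,t]$ where $\|F\|_*\le\e$. Set
\[
D=\tfrac12A_1(w),\qquad N=1+2\ell c_d\rho_0,\qquad b=\tfrac1{2(N+\nu)}.
\]
The weight $b$ is smooth and bounded above and below, and $X^2=2\|D\|^2$. Test~\eqref{eq:S} with $\frac b{2d}S$ and add~\eqref{eq:estw}. This gives
\begin{multline}\label{eq:weighted}
\tfrac12\ddt\Big(\Rey\|w\|^2+\tfrac\e{2d}\int b|S|^2\Big)+\tfrac{\e\kappa}{2d}\int b|\nabla S|^2+\int q_f\\
\le C\Lambda(X+\|S\|+\Lambda)+\tfrac\e{4d}\int|S|^2(\partial_t+u\cdot\nabla+\kappa\Delta)b,
\end{multline}
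where
\[
q_\psi=2|D|^2+(\sigma_2[\psi,\nabla w]+S):D+b\Big(|S|^2-\tfrac{\ell\theta}{2d}B[\psi,\nabla w]:S\Big).
\]
By~\eqref{eq:mom}, we have $\sigma_2[\rho_0,\nabla w]=2(N-1)D$ and $\frac{\ell\theta}{2d}B[\rho_0,\nabla w]=2(\nu-N)D$. Hence, for some $c_0\in(0,1]$,
\[
q_{\rho_0}=b\big(|S+2ND|^2+4N\nu|D|^2\big)\ge c_0(2|D|^2+|S|^2).
\]
Let $\Omega=\{x:|f-\rho_0|_*>\eta\}$. Outside $\Omega$, \eqref{eq:star} gives $|q_f-q_{\rho_0}|\le C\eta(|\nabla w|^2+|S|^2)$. On $\Omega$, the bound $\rho\le C$ and the sign of $\sigma_2$ give $q_f\ge2|D|^2-\eta|\nabla w|^2-C_\eta|S|^2$. Fix $\eta$ small. Since $\|f-\rho_0\|_*\le C\e$, we have $|\Omega|\le C\e^2$, so that
\[
\int q_f\ge\tfrac{c_0}2(X^2+\|S\|^2)-C|\Omega|^{2/3}\|S\|_{L^6}^2\ge\tfrac{c_0}2(X^2+\|S\|^2)-C\e^{4/3}\|S\|_{H^1}^2.
\]
For the last term of~\eqref{eq:weighted}, write $u=v+w$ and use $\e|S|\le C|F|_*\le C$. This term is then at most
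\[
C\e\|S\|^2+C\|w\|_{L^6}\|S\|\,\big\||F|_*\big\|_{L^3}\le C\e\|S\|^2+C\e^{2/3}\|w\|_{H^1}\|S\|.
\]
For small $\e$, these errors are absorbed by the dissipation and by $C\Lambda^2$. We obtain~\eqref{eq:estwS} with $\int b|S|^2$ in place of $\|S\|^2$ and $\frac{c_0}4$ in place of $\frac18$. Step~4 of the proof of Proposition~\ref{prop:stab} then gives~\eqref{eq:stab}, and in particular $\|F\|_*\le C\e^2<\e$ on $[0,t]$. As $\|F\|_*$ is continuous and initially $O(\e^{5/2})$, we may take $t=T$. Values of $\e$ bounded away from zero are treated as in the proof of Theorem~\ref{th:main}.
\end{proof}

\end{document}
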